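# The Busemann–Petty theorem in ℝ⁴ from Archimedes' theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a one-page proof of Zhang's theorem that the Busemann–Petty problem has a positive answer in ℝ⁴, and that every origin-symmetric convex body in ℝ⁴ is an intersection body. The proof applies directly to arbitrary bodies. It uses no inversion formula, no Fourier analysis, no derivatives of section functions, and no Brunn–Minkowski inequality.

## 1. The theorem and its known proofs

A set $C$ is *symmetric* if $C=-C$. A *convex body* is a compact convex set with nonempty interior. The radial function of a symmetric convex body $K\subset\mathbb R^4$ is the positive continuous function $\rho_K(\theta)=\max\{r:r\theta\in K\}$ on $S^3$.

Let $\sigma$ be the uniform probability measure on $S^3$. For $f\in C(S^3)$, the spherical Radon transform $Rf(\theta)$ is the mean of $f$ over the two-dimensional sphere $S^3\cap\theta^\perp$. The body $K$ is an *intersection body* if there is a finite nonnegative measure $\mu$ on $S^3$ with $\rho_K=R\mu$, meaning that
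$$\int f\rho_K\,d\sigma=\int Rf\,d\mu\qquad\text{for all }f\in C(S^3).$$

**Theorem (Zhang [10]).** *Let $K,L\subset\mathbb R^4$ be symmetric convex bodies.*

**(a)** *If $\operatorname{vol}_3(K\cap u^\perp)\le\operatorname{vol}_3(L\cap u^\perp)$ for all $u\in S^3$, then $\operatorname{vol}_4(K)\le\operatorname{vol}_4(L)$, with equality only if $K=L$. In particular, strictly smaller sections imply strictly smaller volume.*

**(b)** *$K$ is an intersection body.*

### Previous proofs

The problem was posed by Busemann and Petty [2]. Lutwak [7] related it to intersection bodies, and Gardner [3] solved it in ℝ³. The answer is negative in dimensions five and higher; see [4] for the history.

Zhang's proof rests on the formula
$$\rho_K=R\Big(u\mapsto-\frac{A_u''(0)}{4\pi}\Big),\qquad A_u(t)=\operatorname{vol}_3\big(K\cap(tu+u^\perp)\big),\tag{Z}$$
for smooth $K$. The Brunn–Minkowski inequality gives $A_u''(0)\le0$, and general bodies are approximated by smooth ones. Zhang derived (Z) from Helgason's inversion formula. Gardner, Koldobsky and Schlumprecht [4] derived it from Fourier transforms of distributions. Other treatments by harmonic analysis are in [5, 8].

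The simplest proof I know in the literature is that of Barthe, Fradelizi and Maurey [1]. They express the Radon transform of $u\mapsto A_u(t)$ through chord lengths by identifying a rotation-invariant measure. They then differentiate twice in $t$ and exchange the derivatives with $R$ to obtain (Z). Their proof still needs the reduction to smooth bodies, the regularity of $A_u(t)$, and Brunn–Minkowski.

Recently Lin, Liu and Xiong [6] solved the problem for two- and three-dimensional sections in every $\mathbb R^n$, which includes the Theorem. They convolve $\mathbf 1_K$ with a Gaussian, compute a Radon transform by Fourier inversion and the projection-slice theorem, and obtain positivity from Prékopa's theorem.

### What is new

The contribution is the proof. We replace (Z) by the explicit function
$$w(u)=\int_K\psi(x\cdot u)\,dx,$$
where the mean of $\psi$ over $[-a,a]$ is a nonnegative bump function of $a$. This one property of $\psi$ gives both facts that are needed:

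- $w\ge0$, because Fubini's theorem reduces the integral over $K$ to integrals over centred intervals.
- $Rw$ is a weighted average of the lengths of nearly central chords, because a linear functional on $S^2$ is uniformly distributed on a centred interval.

Compared with [1], the smooth approximation, the regularity of section functions, the two differentiations and the appeal to Brunn–Minkowski all disappear. Compared with [6], Fourier analysis and Prékopa's theorem disappear. Section 2 is the entire proof, including Lutwak's step. Beyond basic measure theory it uses only the classical formula for the area of a spherical zone:

**Archimedes' theorem.** *If $u$ is uniformly distributed on $S^2$ and $y\in\mathbb R^3\setminus\{0\}$, then $y\cdot u$ is uniformly distributed on $[-|y|,|y|]$.*

Several ingredients have precedents. Chord lengths are used in [1], and are estimated in [6] much as they are below. For $n=4$, the regularized weight of [6] is, up to scaling, our $w$ with a Gaussian in place of the bump. Writing a radial bump as an average of functions $\psi(x\cdot u)$ is the convolution–backprojection idea of tomography; see [9]. The statement of Lemma 1 also follows from Brunn's classical theorem on parallel sections, but we prove it directly by a level-set induction. The deduction of (a) is Lutwak's argument [7].

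## 2. The proof

### The kernel

Fix an even $C^1$ function $\varphi\ge0$ on ℝ that vanishes outside $[-1,1]$ and satisfies $\int_{\mathbb R^3}\varphi(|y|)\,dy=\frac12$. A multiple of $\max(1-s^2,0)^2$ will do. Put $\psi(s)=(s\varphi(s))'$. Then $\psi$ is even and continuous, $\psi(0)=\varphi(0)$, and
$$\frac1{2a}\int_{-a}^a\psi(s)\,ds=\varphi(a)\ge0\qquad(a>0).\tag{1}$$

### Chords

Let $C\subset\mathbb R^n$ be compact, convex and symmetric. Let $e$ be a unit vector and $P_e$ the orthogonal projection onto $e^\perp$. For $y\in e^\perp$, let $\ell(y)$ be the length of the chord $C\cap(y+\mathbb Re)$. A chord has length at least $t>0$ exactly when it contains a pair of points $x\pm\frac t2e$. Hence
$$C_t:=\{\ell\ge t\}=P_e\big((C+\tfrac t2e)\cap(C-\tfrac t2e)\big).$$
So $C_t$ is again compact, convex and symmetric. In particular it contains $0$ whenever it is nonempty, which shows that
$$\ell(y)\le\ell(0).\tag{2}$$

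**Lemma 1.** *For every compact, convex, symmetric $C\subset\mathbb R^n$ and every unit vector $u$,*
$$\int_C\psi(x\cdot u)\,dx\ge0.$$

*Proof.* For $n=1$, the set $C$ is null or an interval $[-a,a]$ with $a>0$, and (1) applies. For $n>1$, take chords in a direction $e\perp u$. By Fubini's theorem and induction on $n$,
$$\int_C\psi(x\cdot u)\,dx=\int_{e^\perp}\ell(y)\,\psi(y\cdot u)\,dy=\int_0^\infty\!\!\int_{C_t}\psi(y\cdot u)\,dy\,dt\ge0.\qquad\square$$

**Lemma 2.** *Let $K\subset\mathbb R^4$ be a symmetric convex body and let $0<\varepsilon<1$. There is an even continuous function $w\ge0$ on $S^3$ with*
$$(1-\varepsilon)\rho_K\le Rw\le\rho_K.$$

*Proof.* The claim is invariant under dilations of $K$, so assume that $\varepsilon K$ contains the unit ball. Define
$$w(u)=\int_K\psi(x\cdot u)\,dx.$$
This function is even and continuous, and it is nonnegative by Lemma 1.

Fix $\theta\in S^3$, and let $\ell$ be the chord length function of $K$ in the direction $\theta$. For $u\perp\theta$ we have $x\cdot u=P_\theta x\cdot u$. So, by Archimedes' theorem and (1), the mean of $\psi(x\cdot u)$ over $u\in S^3\cap\theta^\perp$ is $\varphi(|P_\theta x|)$. Therefore
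$$Rw(\theta)=\int_K\varphi(|P_\theta x|)\,dx=\int_{\theta^\perp}\ell(y)\,\varphi(|y|)\,dy.$$
Only points with $|y|\le1$ contribute. They lie in $\varepsilon K$, so $y+(1-\varepsilon)K\subset K$ by convexity. Together with (2), this gives
$$(1-\varepsilon)\ell(0)\le\ell(y)\le\ell(0).$$
Since $\ell(0)=2\rho_K(\theta)$ and $\int_{\theta^\perp}\varphi(|y|)\,dy=\frac12$, the lemma follows. $\square$

### Proof of the Theorem

For continuous $f$ and $g$,
$$\int f\,Rg\,d\sigma=\int g\,Rf\,d\sigma.\tag{3}$$
Indeed, both sides equal $\mathbb E\,f(U_1)g(U_2)$, where $U_1,U_2$ are the first two columns of a uniformly random orthogonal matrix. Also, by polar coordinates,
$$\operatorname{vol}_4(K)=\frac{\pi^2}2\int\rho_K^4\,d\sigma,\qquad\operatorname{vol}_3(K\cap u^\perp)=\frac{4\pi}3R(\rho_K^3)(u).$$

**(a)** The hypothesis says that $R(\rho_K^3)\le R(\rho_L^3)$. Take $w$ from Lemma 2. With all integrals taken against $\sigma$,
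$$(1-\varepsilon)\int\rho_K^4\le\int\rho_K^3\,Rw=\int w\,R(\rho_K^3)\le\int w\,R(\rho_L^3)=\int\rho_L^3\,Rw\le\int\rho_K\rho_L^3.$$
Let $\varepsilon\to0$ and apply the arithmetic–geometric mean inequality:
$$\int\rho_K^4\le\int\rho_K\rho_L^3\le\frac14\int\rho_K^4+\frac34\int\rho_L^4.$$
Thus $\operatorname{vol}_4(K)\le\operatorname{vol}_4(L)$. The last inequality in the display is strict unless the continuous functions $\rho_K$ and $\rho_L$ coincide. So equal volumes force $K=L$.

**(b)** Let $w_j$ be given by Lemma 2 with $\varepsilon=1/j$, $j\ge2$. By (3), the nonnegative measure $w_j\,d\sigma$ has mass $\int Rw_j\,d\sigma\le\int\rho_K\,d\sigma$. Hence a subsequence converges weakly to a finite measure $\mu\ge0$. Along this subsequence, for every $f\in C(S^3)$,
$$\int Rf\,d\mu=\lim\int w_j\,Rf\,d\sigma=\lim\int f\,Rw_j\,d\sigma=\int f\rho_K\,d\sigma.\qquad\blacksquare$$

## 3. The remaining results of Zhang's paper

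The proof of the Theorem is complete. This section shows that the other results of [10] follow from the same construction.

### The sharp slicing inequality

Apply (a) with $L$ the centred ball whose central sections have volume $\max_u\operatorname{vol}_3(K\cap u^\perp)$. This gives [10, Corollary 6]:
$$\operatorname{vol}_4(K)^{3/4}\le\tfrac38(\sqrt2\,\pi)^{1/2}\max_{u\in S^3}\operatorname{vol}_3(K\cap u^\perp),$$
with equality exactly for balls.

### Dimension three, and two-dimensional sections in ℝ⁴

Let $K\subset\mathbb R^3$ be a symmetric convex body. Take $w$ from Lemma 2 for $K\times[-1,1]$, and put
$$\tilde w(v)=\frac12\int_{-1}^1w\big(\sqrt{1-t^2}\,v,\,t\big)\,dt\ge0\qquad(v\in S^2).$$
For $\theta\in S^2$, Archimedes' theorem shows that the mean of $\tilde w$ over the circle $S^2\cap\theta^\perp$ equals $Rw(\theta,0)$. Since $\rho_{K\times[-1,1]}(\theta,0)=\rho_K(\theta)$, Lemma 2 also holds in ℝ³. The proof of (a) now gives, under the corresponding hypothesis on plane sections,
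$$\int_{S^2}\rho_K^3\le\int_{S^2}\rho_K\rho_L^2\le\frac13\int_{S^2}\rho_K^3+\frac23\int_{S^2}\rho_L^3.$$
So (a) holds in ℝ³, with its equality case. This is Gardner's theorem [3].

Now let $K,L\subset\mathbb R^4$ be symmetric convex bodies such that every two-dimensional central section of $K$ has smaller area than the corresponding section of $L$. Apply the three-dimensional result inside each hyperplane through the origin, and then apply (a). This gives $\operatorname{vol}_4(K)<\operatorname{vol}_4(L)$, which is the remaining case of [10, Theorem 7].

### Smooth bodies

Finally we recover Zhang's intermediate results [10, Lemma 1 and Theorem 2]. Suppose that $K\subset\mathbb R^4$ has $C^2$ boundary, so that its norm $\|\cdot\|_K$ is $C^2$ away from the origin.

For orthonormal $u,v$ and small $|t|$, the positive solution $r$ of $\|tu+rv\|_K=1$ is a $C^2$ function of $(u,v,t)$, by the implicit function theorem. The volume $A_u(t)$ is $4\pi/3$ times the mean of $r^3$ over $v\in S^3\cap u^\perp$. So $A_u''(t)$ is jointly continuous in $(u,t)$ near $t=0$. Also $A_u'(0)=0$, because $A_u$ is even.

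The proof of Lemma 2, applied to $K/\delta$, shows that the nonnegative functions
$$w_\delta(u)=\delta^{-3}\int_K\psi(x\cdot u/\delta)\,dx$$
satisfy $Rw_\delta\to\rho_K$ as $\delta\to0$. Integration by parts gives, uniformly in $u$,
$$w_\delta(u)=\delta^{-2}\int_{-1}^1A_u(\delta s)\psi(s)\,ds=-\int_{-1}^1\frac{A_u'(\delta s)}{\delta}\,s\varphi(s)\,ds\longrightarrow-\frac{A_u''(0)}{4\pi},$$
since the normalization of $\varphi$ means that $\int_{-1}^1s^2\varphi(s)\,ds=1/(4\pi)$. This proves (Z), and shows that $\rho_K$ is the Radon transform of an even, continuous, nonnegative function.

Suppose in addition that $\partial K$ has positive curvature. Equivalently, the Hessian of $\|\cdot\|_K$ at each $\theta\in S^3$ is positive definite on $\theta^\perp$. This condition is stable under $C^2$-small changes of $\rho_K$. So for a small constant $\eta>0$, the function $\rho_K-\eta$ is the radial function of a symmetric convex body with $C^2$ boundary. By the previous paragraph, $\rho_K-\eta=Rg$ with $g$ even, continuous and nonnegative. Then $\rho_K=R(g+\eta)$ is the Radon transform of a strictly positive continuous function. That is, $K$ is the intersection body of a star body.
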